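\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\title{Partially-Dynamic All-Pairs Maxflow and Effective Resistance\\
via a Vertex Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein showed that
$(1\pm\eps)$-approximate all-pairs maxflow values and effective resistances
can be maintained in a partially-dynamic weighted graph, against an adaptive
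adversary, with total update time $\Otil(n^2/\eps^7)$ and query time
$\Otil(1/\eps^2)$.\footnote{$\Otil(\cdot)$ omits factors polylogarithmic in
$n$. As in \cite{GKPZZ26a}, weights are polynomially bounded and the graph
never has more than $m=\Otil(n^2)$ edges, so there are $\Otil(n^2)$ updates.}
Their proof rests on a sampler built from dynamic expander decompositions.
We give a simpler proof in which the only dynamic data structure is a binary
tree of partial sums. It also saves a factor of $1/\eps$.

We assign to each vertex a monotone potential of range $O(\log^2 n)$, and show
that the resistance between two vertices cannot change by more than a factor
of $4$ unless the potential of one of them moves by a constant. One can
therefore store all resistances in a table, up to a constant factor, and
rewrite each row only $O(\log^2 n)$ times. Sparsifiers are sampled directly
from this table.
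\end{abstract}

\section{Introduction}

The maxflow value and the effective resistance of a pair $s,t$ both describe
how well $s$ is connected to $t$. Both are determined by the Laplacian
quadratic form, so one spectral sparsifier approximates the two of them for
all pairs at once.

\paragraph{Static algorithms and all-pairs oracles.}
For a fixed graph, near-linear preprocessing time suffices to answer
$(1\pm\eps)$-approximate queries of either kind. The resistance oracle is due
to Spielman and Srivastava \cite{SS11}. The maxflow oracle is an approximate
Gomory--Hu tree \cite{LP21,LNPS23,LL25}.

\paragraph{Dynamic algorithms.}
A graph is \emph{partially dynamic} if its updates are all insertions or all
deletions. Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein
\cite{GKPZZ26a} maintain both oracles for such graphs in total time
$\Otil(n^2/\eps^7)$. They cut the update sequence into $\Otil(n/\eps)$ epochs
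of small spectral change, using the bound on online leverage scores from
\cite{CMP16}. Once per epoch, they draw a sparsifier and build the static
oracles on it.

The hard step is to draw this sparsifier in time near-linear in $n$, which
leaves no time to read the graph. For this, \cite{GKPZZ26a} invokes the
implicit sampler of Bernstein et al.\ \cite{BBP+22}, and with it dynamic
expander decomposition and expander pruning \cite{SW19}. The recent
fully-dynamic sparsifier of Probst Gutenberg, Yeh and Z\"ocklein \cite{PYZ26}
is an alternative, but it uses the same reduction to expanders and adds a
matrix martingale analysis. The online sparsifier of \cite{GKPZZ26b} handles
insertions only. This leads to the question:
\begin{center}
\emph{Is monotonicity alone enough to keep sampling probabilities up to date?}
\end{center}

\paragraph{Our contribution.}
We show that it is, and obtain the main theorem of \cite{GKPZZ26a} with
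$\eps^{-6}$ in place of $\eps^{-7}$.

\begin{theorem}\label{thm:main}
Consider a partially-dynamic undirected graph on $n$ vertices with
polynomially bounded positive weights, and let $\eps\in(0,1)$. A randomized
data structure with total update time $\Otil(n^2/\eps^6)$ reports, at any time
and for any pair $s,t$,
\begin{itemize}
\item the $st$-maxflow value up to a factor $1\pm\eps$, and
\item the $st$-effective resistance up to a factor $1\pm\eps$,
\end{itemize}
in worst-case time $\Otil(1/\eps^2)$ per query. These bounds hold with high
probability against an adaptive adversary.
\end{theorem}

We cite three results, all about static graphs: the two oracles, which
\cite{GKPZZ26a} also uses, and sampling by effective resistances, on which the
implicit sampler itself is based. The sampler and its expander machinery are
replaced by Lemma~\ref{lem:endpoints}, which has a half-page elementary proof.
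The theorem on online leverage scores is not needed, and one argument covers
both insertions and deletions.

\paragraph{Our approach.}
Sampling is easy given a table of all resistances that is correct up to a
constant factor. An entry of such a table can be recomputed cheaply from the
latest sparsifier. The difficulty is to know \emph{which} entries are out of
date, since we cannot inspect all $n^2$ of them in each epoch.

We inspect the $n$ vertices instead. Join every vertex to a new ground vertex
by an edge of weight $\lambda$. The potential of $u$ is the logarithm of its
resistance to the ground, summed over $O(\log n)$ values of $\lambda$. An entry
of the table stays valid until the potential of one of its two vertices moves
by a constant, and when this happens we rewrite the whole row of that vertex.
As $\lambda\to0$, the resistance from $u$ to the ground behaves like
$1/(\lambda N)$, where $N$ is the size of the component of $u$. The rule is thus
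an electrical analogue of rescanning the smaller side of a split component, as
in Even and Shiloach \cite{ES81}.

The other ingredients are borrowed. Epochs of small leverage score mass, and
the reduction to static oracles, come from \cite{GKPZZ26a}. Counting with a
determinant goes back at least to \cite{CMP16}. Liu, Peng, Tang, Weng and Yang
\cite{LPT+25} maintain leverage score overestimates of general matrices. They
also use a determinant, remove rows gradually, and check scores on freshly
sampled sparsifiers, but they need a separate data structure to locate the
scores that have grown. The family $L+\lambda I$, with geometrically spaced
$\lambda$, is used for another purpose in \cite{KLM+14}. We have not found
Lemma~\ref{lem:endpoints} in earlier work.

\section{Preliminaries}

For a pair $e=\{u,v\}$ let $b_e=\one_u-\one_v$. A graph $G$ with weights $w$
has Laplacian $L_G=\sum_e w_eb_eb_e^\top$ and effective resistances
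$R_G(e)=R_G(u,v)=b_e^\top L_G^\dagger b_e$, with $R_G(u,v)=\infty$ if $u$ and
$v$ are disconnected. Arithmetic operations have unit cost.

For numbers or positive semidefinite matrices, $A\approx_\eps B$ means
$\exp(-\eps)B\preceq A\preceq\exp(\eps)B$, so errors add under composition.
For graphs, $H\approx_\eps G$ means $L_H\approx_\eps L_G$. For $M\succeq0$ and
a nonzero $a$ in the image of $M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var}
  \frac{1}{a^\top M^\dagger a}=\min\{x^\top Mx : a^\top x=1\}.
\end{equation}

\begin{observation}\label{obs:min}
The $st$-maxflow value and the conductance $1/R_G(s,t)$ are the minima of
$x^\top L_Gx$ subject to $x_s=1$ and $x_t=0$, over $x\in\{0,1\}^V$ and over
$x\in[0,1]^V$ respectively. Hence if $H\approx_\eps G$, both quantities agree
in $H$ and $G$ up to $\approx_\eps$.
\end{observation}
\begin{proof}
The first formula is the maxflow min-cut theorem. The second follows from
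\eqref{eq:var}, since shifting $x$ or clipping it to $[0,1]$ does not increase
$x^\top L_Gx$. For disconnected $s,t$ both minima are $0$.
\end{proof}

\paragraph{Adaptivity.}
We use randomness only in calls to static algorithms, with fresh bits for each
call. Conditioned on the past, the input of a call is fixed. If that input is
valid, the call fails with probability at most $n^{-c}$, for a constant $c$ of
our choice. We will show that, as long as no call has failed, the next input
is valid and the number of calls is polynomially bounded. A union bound over
the first failure then applies, even if the adversary sees all past random
bits. From now on we assume that all calls succeed.

\section{The Algorithm}

\subsection{From Stable Sparsifiers to Flow Values}

\paragraph{The Sparsifier Result.}
We will treat a missing edge as an edge of tiny weight, so it suffices to
consider complete graphs.

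\begin{theorem}\label{thm:sparsifier}
Let $G$ be a complete graph on $n$ vertices that undergoes $\Otil(n^2)$ weight
changes, either all increases or all decreases. Suppose that the weights stay
in a known range $[\mu,U]$ with $1/\mu,U\le n^{O(1)}$, and let
$\eps\in[1/n,1)$. With high probability against an adaptive adversary, one can
maintain a graph $H\approx_{\eps/8}G$ with $\Otil(n/\eps^2)$ edges and
polynomially bounded weights in total time $\Otil(n^2/\eps^3)$. The graph $H$
is replaced $\Otil(n/\eps)$ times and is otherwise unchanged.
\end{theorem}

\paragraph{The Reduction.}
In the next two theorems, the input is a connected graph with $m$ edges and
polynomially bounded weights, and $\eps\in(0,1)$. Queries are deterministic,
and with high probability the answers are correct for all pairs
simultaneously.

\begin{theorem}[\cite{SS11}]\label{thm:er}
In time $\Otil(m\eps^{-2}\log(2/\eps))$ one can build an oracle that returns
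any effective resistance up to $\approx_\eps$ in time $\Otil(1/\eps^2)$.
\end{theorem}

\begin{theorem}[\cite{LP21,LNPS23,LL25}]\label{thm:flow}
In time $\Otil(m/\eps^3)$ one can build an oracle that returns any maxflow
value up to $\approx_\eps$ in time $\Otil(1)$.\footnote{Theorem~1.4 of
\cite{LNPS23} states the time as $\Otil(m\cdot\mathrm{poly}(1/\eps))$. The
exponent $3$ is the one recorded in \cite{GKPZZ26a} for that algorithm with
the fair cuts of \cite{LL25}; we have not recomputed it. With any exponent
$a\ge3$ here, our total time is $\Otil(n^2/\eps^{3+a})$ and that of
\cite{GKPZZ26a} is $\Otil(n^2/\eps^{4+a})$.}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps<1/n$, rebuild both oracles on every component after every update.
This takes time $\Otil(n^4/\eps^3)\le\Otil(n^2/\eps^5)$. So let $\eps\ge1/n$.

Merge parallel edges and scale so that nonzero weights are at least $1$. Let
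$G$ be the input graph with weight $\mu=\eps/(10n^3)$ added to every pair. Run
Theorem~\ref{thm:sparsifier} on $G$, and build both oracles, with error
$\eps/8$, on each new $H$. The total time is
$\Otil(n/\eps)\cdot\Otil(n/\eps^2)\cdot\eps^{-3}=\Otil(n^2/\eps^6)$.

Let $y$ be the $st$-maxflow value or the $st$-conductance in the input graph,
and let $y'$ be the same quantity in $G$. By Observation~\ref{obs:min},
$y\le y'\le y+\eps/(10n)$, and the oracles give $\hat y\approx_{\eps/4}y'$. If
$s$ and $t$ are disconnected, then $y=0$ and $\hat y<1/(2n)$. Otherwise an
$st$-path shows that $y\ge1/n$, so $\hat y>1/(2n)$ and
$\hat y\approx_{\eps/2}y$. We therefore report flow $0$ or resistance $\infty$
when $\hat y<1/(2n)$. In the remaining case we report $\hat y$ as the flow, or
$1/\hat y$ as the resistance, which is correct up to $1\pm\eps$.
\end{proof}

\subsection{Maintaining a Stable Sparsifier}

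It remains to prove Theorem~\ref{thm:sparsifier}. Every version of $G$ is
complete with weights in $[\mu,U]$, so
\begin{equation}\label{eq:range}
  \text{the eigenvalues of $L_G$ on $\one^\perp$ lie in $[n\mu,nU]$.}
\end{equation}

\paragraph{The Vertex Potential.}
Let $\Lambda$ be the set of powers of two in $[\mu/16,\,2nU]$, and let
$k=|\Lambda|=O(\log n)$. Define
\[
  K_\lambda=(L_G+\lambda I)^{-1},
  \qquad
  \Phi_G(u)=\sum_{\lambda\in\Lambda}\ln K_\lambda(u,u).
\]
Let $G^\lambda$ be $G$ with a new vertex $g$ joined to every vertex by an edge
of weight $\lambda$. Removing the row and column of $g$ from its Laplacian
leaves $L_G+\lambda I$, so $K_\lambda(u,u)=R_{G^\lambda}(u,g)$. Since
$L_G\succeq0$ and $L_G\one=0$,
\begin{equation}\label{eq:diag}
  \frac1{n\lambda}\le K_\lambda(u,u)\le\frac1\lambda .
\end{equation}
Lowering weights can only increase $K_\lambda$ in the Loewner order. Hence
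$\Phi_G(u)$ moves monotonically during the updates, within an interval of
length $k\ln n$.

\begin{lemma}[Endpoints detect resistance changes]\label{lem:endpoints}
Let $G'$ arise from $G$ by lowering weights within $[\mu,U]$, and let $u\ne v$.
If $\Phi_{G'}(x)\le\Phi_G(x)+1/40$ for both $x\in\{u,v\}$, then
$R_G(u,v)\le R_{G'}(u,v)\le4R_G(u,v)$.
\end{lemma}
\begin{proof}
Write $b=\one_u-\one_v$, $R=R_G(u,v)$ and $R'=R_{G'}(u,v)$. The bound $R\le R'$
follows from \eqref{eq:var}.

\emph{Choosing a scale.} Let $r_\lambda=\max\{K_\lambda(u,u),K_\lambda(v,v)\}$.
By \eqref{eq:range}, $2/(nU)\le R\le2/(n\mu)$. So by \eqref{eq:diag},
$r_\lambda\ge4R$ at the smallest $\lambda\in\Lambda$ and $r_\lambda<4R$ at the
largest. Fix the largest $\lambda\in\Lambda$ with $r_\lambda\ge4R$. Since
$K_\lambda\preceq2K_{2\lambda}$, we have $r_\lambda<8R$. Put $K=K_\lambda$,
$M=L_{G'}+\lambda I$ and $K'=M^{-1}$. By symmetry, assume $K(u,u)\ge4R$.

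\emph{With the ground, the resistance stays small.} The matrix $D=K'-K$ is
positive semidefinite. No term of $\Phi$ decreases from $G$ to $G'$, so at $u$
and $v$ each term grows by at most $1/40$. Thus
$D(x,x)\le(\exp(1/40)-1)\cdot8R\le R/4$ for $x\in\{u,v\}$. Also
$b^\top Kb\le b^\top L_G^\dagger b=R$, as $b\perp\one$. Therefore
\[
  b^\top K'b=b^\top Kb+b^\top Db\le R+2D(u,u)+2D(v,v)\le2R .
\]

\emph{Removing the ground.} By \eqref{eq:var}, there are vectors $f$ and $h$
with
\[
  f_u=1,\quad f_v=0,\quad f^\top L_{G'}f=\frac1{R'},
  \qquad\text{and}\qquad
  h_u=1,\quad h^\top Mh=\frac1{K'(u,u)}\le\frac1{4R}.
\]
Let $z=\min\{|f|,|h|\}$ entrywise. Then $z_u=1$ and $z_v=0$. For all $x,y$ we
have $z_x^2\le h_x^2$ and $(z_x-z_y)^2\le(f_x-f_y)^2+(h_x-h_y)^2$. Using
\eqref{eq:var} once more,
\[
  \frac1{2R}\le\frac1{b^\top K'b}\le z^\top Mz
  \le f^\top L_{G'}f+h^\top Mh\le\frac1{R'}+\frac1{4R}.
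\]
Hence $R'\le4R$.
\end{proof}

\paragraph{Sampling.}
We use the sampling theorem of Spielman and Srivastava in its usual
high-probability form.

\begin{theorem}[\cite{SS11,Tro12}]\label{thm:sample}
Let $G$ be connected, let $\delta\in(0,1)$, and suppose $T_e\approx_3R_G(e)$
for every edge $e$. Draw $q=\Theta(n\delta^{-2}\log n)$ edges independently
with probabilities $p_e\propto w_eT_e$, for a large enough constant in $q$.
Each draw of $e$ adds $w_e/(qp_e)$ to the weight of $e$ in an initially empty
graph $H$. Then $H\approx_\delta G$ with high probability.
\end{theorem}

This is the matrix Chernoff bound \cite[Theorem~1.1]{Tro12}: since
$\sum_ew_eR_G(e)=n-1$, each draw has norm $w_eR_G(e)/(qp_e)=O(n/q)$ relative to
$L_G$.

\paragraph{The Algorithm.}
Set $\gamma=1/200$, $\eta=\gamma/(2k)$ and $\delta=\eps\eta$. We store a
resistance estimate $T_e$ for every pair $e$, a recorded potential $\phi_u$ for
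every vertex $u$, and a counter $\sigma$. The products $w_eT_e$ are the leaves
of a balanced binary tree of partial sums, so changing one of them or drawing
an edge takes time $O(\log n)$.

Initially we fill in $T$ by applying Theorem~\ref{thm:er} to $G$ with error
$\eta$, set every $\phi_u=\infty$, and call \textsc{Rebuild}. An \emph{epoch}
is the period from one rebuild to the next. An update moves the weight towards
its new value and pauses for a rebuild whenever $\sigma$ reaches $\delta$. The
intermediate graphs also count as versions of $G$.

\begin{algorithm}[ht]
\caption{Maintaining $H$}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\Proc{\textnormal{\textsc{Update}$(e,w^*)$}}{
  \While{$\sigma+|w^*-w_e|\,T_e\ge\delta$}{
    Move $w_e$ towards $w^*$ by $(\delta-\sigma)/T_e$, and call
    \textsc{Rebuild}.\;
  }
  $\sigma\gets\sigma+|w^*-w_e|\,T_e$, then $w_e\gets w^*$.\;
}
\Proc{\textnormal{\textsc{Rebuild}}}{
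  Sample a new $H$ by Theorem~\ref{thm:sample}, and set $\sigma\gets0$.\;
  Build the oracles $\hat R$ of Theorem~\ref{thm:er}, with error $\eta$, on $H$
  and on each $H^\lambda$, $\lambda\in\Lambda$.\;
  \For{$u\in V$}{
    $\hat\Phi(u)\gets\sum_{\lambda\in\Lambda}\ln\hat R_{H^\lambda}(u,g)$.\;
    \If(\tcp*[f]{refresh $u$}){$|\hat\Phi(u)-\phi_u|>3\gamma$}{
      $\phi_u\gets\hat\Phi(u)$, and $T_{\{u,v\}}\gets\hat R_H(u,v)$ for all
      $v\ne u$.\;
    }
  }
}
\end{algorithm}

\paragraph{Analysis.}
We show that the table and the sparsifier keep each other accurate.

\begin{invariant}\label{inv}
At the end of every rebuild, $H\approx_\delta G$ and $T_e\approx_2R_G(e)$ for
every pair $e$.
\end{invariant}

A single trace controls both the error within an epoch and the number of
epochs. Below, Laplacians and their determinants are restricted to
$\one^\perp$.

\begin{fact}\label{fact:trace}
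Let $G_0$ and $G$ be versions with weights $w^0$ and $w$, and suppose that
$\tau=\sum_e|w_e-w^0_e|\,R_{G_0}(e)$ is at most $1/2$. Then
$G\approx_{2\tau}G_0$ and $|\ln\det L_G-\ln\det L_{G_0}|\ge\tau/2$.
\end{fact}
\begin{proof}
All weights move in the same direction, so
$L_{G_0}^{-1/2}L_GL_{G_0}^{-1/2}=I\pm X$ for one fixed sign and some
$X\succeq0$ of trace $\tau$. Every eigenvalue $x$ of $X$ lies in $[0,\tau]$ and
so satisfies $x/2\le|\ln(1\pm x)|\le2x$. The upper bound gives the first
assertion. Summing the lower bound over the eigenvalues gives the second.
\end{proof}

Suppose that the invariant holds when an epoch starts, at version $G_0$. The
table is fixed during the epoch, and by monotonicity
$\sum_e|w_e-w_e^0|\,T_e$ is the amount counted in $\sigma$. This sum is at
most $\delta$, and equals $\delta$ when the next rebuild is called. As
$\exp(2)<8$, we have $\tau\le8\delta$ throughout and $\tau\ge\delta/8$ at that
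call. Fact~\ref{fact:trace} gives
\begin{equation}\label{eq:epoch}
  G\approx_{16\delta}G_0\ \text{ throughout the epoch},
  \qquad
  |\ln\det L_G-\ln\det L_{G_0}|\ge\delta/16\ \text{ at its end}.
\end{equation}

\begin{proof}[Proof of Invariant~\ref{inv}]
We use induction on the rebuilds. When a rebuild begins, $T_e\approx_3R_G(e)$
for all $e$. For the first rebuild this holds by initialization, and for later
ones by the invariant and \eqref{eq:epoch}. So Theorem~\ref{thm:sample} gives
$H\approx_\delta G$, and hence $H^\lambda\approx_\delta G^\lambda$. Each oracle
answer is then within $\approx_{2\eta}$ of the corresponding resistance in $G$
or $G^\lambda$. In particular,
\begin{equation}\label{eq:est}
  |\hat\Phi(u)-\Phi_G(u)|\le2k\eta=\gamma\qquad\text{for all }u.
\end{equation}
Every vertex is refreshed in the first rebuild. By \eqref{eq:est} and the
refresh rule, at the end of the current rebuild each $\Phi_G(u)$ is within
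$\gamma+3\gamma+\gamma=1/40$ of its value at the latest refresh of $u$.

Fix $e=\{u,v\}$, and let $G_1$ be the version at which $T_e$ was last written,
so $T_e\approx_{2\eta}R_{G_1}(e)$. The latest refreshes of $u$ and of $v$ took
place no later than $G_1$. By monotonicity, each of their potentials differs
by at most $1/40$ between $G_1$ and $G$. Lemma~\ref{lem:endpoints}, applied
with the heavier of these two graphs first, gives
$R_{G_1}(e)\approx_{\ln4}R_G(e)$. Finally, $2\eta+\ln4<2$.
\end{proof}

\begin{claim}[Stability]\label{clm:stable}
There are $\Otil(n/\eps)$ rebuilds, and each vertex is refreshed $O(\log^2n)$
times.
\end{claim}
\begin{proof}
The quantity $\ln\det L_G$ is monotone and, by \eqref{eq:range}, stays in an
interval of length $n\ln(U/\mu)$. By \eqref{eq:epoch}, each completed epoch
moves it by at least $\delta/16$.

Likewise, $\Phi_G(u)$ is monotone and stays in an interval of length $k\ln n$.
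By \eqref{eq:est}, it moves by at least $3\gamma-2\gamma=\gamma$ between
consecutive refreshes of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
By Invariant~\ref{inv} and \eqref{eq:epoch}, $H\approx_{17\delta}G$ at all
times, and $17\delta\le\eps/8$. The graph $H$ has at most $q=\Otil(n/\eps^2)$
edges. Its weights are polynomially bounded because $q$ and all $w_e$ and
$T_e$ are.

Initialization takes time $\Otil(n^2)$, and so do all updates together,
excluding their rebuilds. Since $k$ and $1/\eta$ are $O(\log n)$, a rebuild
takes time $\Otil(n/\eps^2)$, plus $\Otil(n)$ for each vertex it refreshes. By
Claim~\ref{clm:stable}, the total is $\Otil(n^2/\eps^3)$.
\end{proof}

\end{document}
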